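\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}[theorem]{Assumption}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\title[Weak solutions for magnetic NLS: a short proof]{A short proof of the existence of global weak solutions for the NLS with rough, time-dependent magnetic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Antonelli, Michelangeli, and Scandone showed that the defocusing Schr\"odinger equation on $\R^3$, with power and Hartree non-linearities and a rough, time-dependent magnetic potential, has a global weak solution for every datum in $H^1$. We give a short, self-contained proof of their theorem, energy critical power included, under a weaker assumption on the potential. We project the equation onto finite-dimensional spaces, bound the approximate solutions through their mass and energy, and pass to the weak limit at each fixed time. No dispersive or smoothing estimate is used.
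\end{abstract}

\maketitle

\section{Introduction and main result}

This note concerns the Cauchy problem for the magnetic non-linear Schr\"odinger equation (NLS)
\begin{equation}\label{eq:NLS}
\ii\,\partial_t u=-(\nabla-\ii A)^2u+\mathcal N(u),\qquad u(0,\cdot)=f,
\end{equation}
for a complex function $u$ of $t\geqslant0$ and $x\in\R^3$. Here $A(t,x)\in\R^3$ is a given vector potential, and
\begin{equation}\label{eq:N}
\mathcal N(u)=\lambda_1|u|^{\gamma-1}u+\lambda_2(|\cdot|^{-\alpha}*|u|^2)u,\qquad
\begin{array}{l}\gamma\in(1,5],\quad\alpha\in(0,3),\\ \lambda_1,\lambda_2\geqslant0.\end{array}
\end{equation}
The energy of a function $v$ at time $t$ is
\[
\mathcal E(t,v):=\int_{\R^3}\Big(\tfrac12|(\nabla-\ii A(t))v|^2+\tfrac{\lambda_1}{\gamma+1}|v|^{\gamma+1}+\tfrac{\lambda_2}{4}(|\cdot|^{-\alpha}*|v|^2)|v|^2\Big)\,\ud x .
\]

For $A\equiv0$, the well-posedness theory rests on Strichartz estimates \cite{Caz}. These have magnetic versions for suitable smooth potentials \cite{Yaj}, which Michel \cite{Michel} applied to the non-linear problem, and for suitable small ones \cite{Ste}. Outside such classes, Michelangeli \cite{Mich} obtained global well-posedness for the magnetic Hartree equation by energy methods.

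The full non-linearity \eqref{eq:N}, with a large, rough, time-dependent potential, was treated by Antonelli, Michelangeli, and Scandone \cite{AMS}. They constructed global finite energy weak solutions for $A$ in two classes, $\mathcal A_1$ and $\mathcal A_2$. Both consist of divergence-free fields $A=A_1+A_2$ such that, for $j\in\{1,2\}$,
\begin{equation}\label{eq:classes}
\begin{aligned}
&\partial_tA_j\in L^1_\loc(\R,L^{b_j}(\R^3)),&&\tfrac2{a_j}+\tfrac3{b_j}<1&&\text{(both classes)},\\
&A_j\in L^{a_j}_\loc(\R,L^{b_j}(\R^3)),&&a_j\in(4,\infty],\ b_j\in(3,6)&&\text{(class $\mathcal A_1$)},\\
&A_j\in L^{a_j}_\loc(\R,W^{1,p_j}(\R^3)),&&a_j\in(2,\infty],\ b_j\in(3,\infty]&&\text{(class $\mathcal A_2$)},
\end{aligned}
\end{equation}
where $\frac1{p_j}=\frac13+\frac1{b_j}$. Their proof, the only one we know of, adds a small viscosity to the equation, as was done in \cite{GNS} for the Maxwell--Schr\"odinger system. Most of the work goes into solving the viscous problem. This takes space-time estimates for the heat-Schr\"odinger flow, the construction of a magnetic propagator, a stability theory to justify the energy identity, and separate local and global theories for $\gamma<5$ and $\gamma=5$.

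Our purpose is to show that none of these steps is needed. We only use the following property of the potential.

\begin{hyp}\label{hyp}
The potential has the form
\[
A(t,x)=A_0(x)+\int_0^t\dot A(s,x)\,\ud s,
\]
where $A_0$ and $\dot A$ are measurable and $\R^3$-valued. Moreover, there are a constant $m_0\geqslant 0$ and a non-negative $m\in L^1_\loc([0,\infty))$ such that, for a.e.~$t\geqslant0$ and all $v\in H^1(\R^3)$,
\begin{equation}\label{eq:hyp}
\|A_0v\|_{L^2}\leqslant m_0\|v\|_{H^1},\qquad\|\dot A(t)v\|_{L^2}\leqslant m(t)\|v\|_{H^1}.
\end{equation}
\end{hyp}

Every element of $\mathcal A_1\cup\mathcal A_2$, identified with its representative that is continuous in time, satisfies Assumption \ref{hyp} (Lemma \ref{le:classes}). The assumption places no condition on $\diver A$, and it allows stronger singularities than \eqref{eq:classes}. For example, by Hardy's inequality it holds for $A=\theta(t)|x|^{-2}(-x_2,x_1,0)$ with any real, locally absolutely continuous $\theta$, although this field is not locally in $L^3$ when $\theta(t)\neq0$.

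We can now state the result, which contains \cite[Theorem 1.2]{AMS}.

\begin{theorem}[Global weak solutions of finite energy]\label{th:main}
Let $A$ satisfy Assumption \ref{hyp}; in particular, $A$ may be any element of $\mathcal A_1$ or $\mathcal A_2$. Let $\mathcal N$ be as in \eqref{eq:N} and let $f\in H^1(\R^3)$. Then there exists
\[
u\in L^\infty_\loc([0,\infty),H^1(\R^3))\cap W^{1,\infty}_\loc([0,\infty),H^{-1}(\R^3))
\]
such that $u(0)=f$ and the equation in \eqref{eq:NLS} holds in $H^{-1}(\R^3)$ for a.e.~$t\geqslant0$. Furthermore, $\sup_{t\in[0,T]}\mathcal E(t,u(t))<\infty$ for every $T>0$.
\end{theorem}

As in \cite{AMS}, no claim is made about uniqueness.

The idea of the proof is to approximate \eqref{eq:NLS} by an ordinary differential equation, namely its projection onto a finite-dimensional space of test functions. The approximate solution $u_n$ and its derivative $\partial_tu_n$ both lie in that space, so we may test the equation against them. This gives the mass and energy identities, and hence an $H^1$-bound independent of $n$. The projection need not commute with any operator, which is why the roughness of $A$ causes no difficulty. To pass to the limit it is enough that the right-hand side of \eqref{eq:NLS} be weakly sequentially continuous on $H^1$ at each fixed time. For the power term this requires local compactness in $L^\gamma$ only, so the critical case $\gamma=5$ needs no separate treatment.

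The scheme is the classical Faedo--Galerkin method \cite{Lions}, and we claim no novelty for it. The extraction of a limit coefficient by coefficient goes back to Hopf \cite{Hopf}, and the use of weak continuity is in the spirit of Kato and Lai \cite{KL}. For Schr\"odinger equations the closest precedents are \cite[Chapter 3]{LM} for linear equations with time-dependent forms, the compactness construction of Ginibre and Velo \cite{GV} for $A\equiv0$, and the Galerkin constructions on bounded domains for the Maxwell--Schr\"odinger system \cite{MCHL} and the Kohn--Sham equations \cite{SCB}. The Gr\"onwall argument for the energy appears in \cite{Michel} and, combined with the diamagnetic inequality, in \cite[Section 5]{AMS}. Our contribution is to show that these elementary ingredients suffice for the whole of Theorem \ref{th:main}. No result of the works just listed is used in the proof.

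Section \ref{sec:preliminaries} contains the estimates on the potential and the weak continuity property. We set up the truncated equation in Section \ref{sec:truncated} and bound its solutions in Section \ref{sec:energy}. In Section \ref{sec:limit} we take the limit and prove Theorem \ref{th:main}.

\section{Preliminaries and notation}\label{sec:preliminaries}

Function spaces are over $\R^3$ unless otherwise indicated. We write $\|\cdot\|_p$ for the $L^p$-norm and set $\|v\|_{H^1}^2=\|v\|_2^2+\|\nabla v\|_2^2$. The bracket $\langle g,\varphi\rangle=\int g\cdot\overline\varphi\,\ud x$ denotes the scalar product of $L^2$, and also its extension to $H^{-1}\times H^1$. The letter $C$ stands for constants that depend only on the exponents and on $\lambda_1,\lambda_2$.

We use three textbook facts about Sobolev spaces (see \cite[Chapters 6 and 8]{LL}).
\begin{itemize}
\item (Sobolev) $H^1\hookrightarrow L^q$ for $q\in[2,6]$, and $W^{1,p}\hookrightarrow L^3$ for $p\in[\frac32,3]$.
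\item (Rellich) If $v_n\rightharpoonup v$ weakly in $H^1$, then $v_n\to v$ in $L^q_\loc$ for $q\in[1,6)$.
\item If $v\in H^1$, then $|v|\in H^1$, with $\nabla|v|=\re(\overline v\,\nabla v)/|v|$ where $v\neq0$ and $\nabla|v|=0$ elsewhere.
\end{itemize}
We also recall Pettis' theorem: a weakly measurable function with values in a separable Hilbert space is strongly measurable.

\subsection{The potential and the magnetic Sobolev norm}

We first check that our assumption covers the classes \eqref{eq:classes}.

\begin{lemma}\label{le:classes}
Every $A\in\mathcal A_1\cup\mathcal A_2$ coincides a.e.~on $[0,\infty)\times\R^3$ with a potential satisfying Assumption \ref{hyp}.
\end{lemma}

\begin{proof}
If $b\in[3,\infty]$ and $\frac1q=\frac12-\frac1b$, then $q\in[2,6]$, whence
\begin{equation}\label{eq:holder}
\|gv\|_2\leqslant\|g\|_b\|v\|_q\leqslant C\|g\|_b\|v\|_{H^1}.
\end{equation}
Thus $\dot A:=\partial_tA$ satisfies \eqref{eq:hyp} with $m(t)=C\sum_j\|\partial_tA_j(t)\|_{b_j}$. The locally integrable function $A-\int_0^t\dot A\,\ud s$ has zero distributional time derivative, so it equals a.e.~a function $A_0$ of $x$ alone. For a.e.~$\tau>0$ we then have
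\[
A_0=A_1(\tau)+A_2(\tau)-\int_0^\tau\dot A(s)\,\ud s,
\]
with $A_j(\tau)\in L^{b_j}$ in the class $\mathcal A_1$, and $A_j(\tau)\in W^{1,p_j}\subset L^3$ in the class $\mathcal A_2$, since $p_j\in(\frac32,3]$. Fix one such $\tau$. The bound on $A_0$ follows from \eqref{eq:holder} and Minkowski's inequality.
\end{proof}

From now on $A$ satisfies Assumption \ref{hyp}. We set $\nabla_{A(t)}:=\nabla-\ii A(t)$ and
\[
\|v\|_{H^1_{A(t)}}^2:=\|v\|_2^2+\|\nabla_{A(t)}v\|_2^2,\qquad\kappa(t):=1+m_0+\int_0^tm(s)\,\ud s .
\]
For $v\in H^1$ the function $s\mapsto\dot A(s)v$ belongs to $L^1_\loc([0,\infty),L^2)$, and
\begin{equation}\label{eq:AC}
\nabla_{A(t)}v=\nabla_{A(0)}v-\ii\int_0^t\dot A(s)v\,\ud s\qquad\text{in }L^2 .
\end{equation}

\begin{lemma}\label{le:norms}
For all $t\geqslant0$ and $v\in H^1$,
\begin{equation}\label{eq:equiv}
\kappa(t)^{-1}\|v\|_{H^1}\leqslant\|v\|_{H^1_{A(t)}}\leqslant\kappa(t)\|v\|_{H^1}.
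\end{equation}
For a.e.~$t\geqslant0$ and all $v\in H^1$,
\begin{equation}\label{eq:Adot}
\|\dot A(t)v\|_2\leqslant m(t)\|v\|_{H^1_{A(t)}}.
\end{equation}
\end{lemma}

\begin{proof}
Since $A$ is real, $\re(\overline v\,\nabla v)=\re(\overline v\,\nabla_{A(t)}v)$. This gives the diamagnetic inequality $|\nabla|v||\leqslant|\nabla_{A(t)}v|$, and so $\|\,|v|\,\|_{H^1}\leqslant\|v\|_{H^1_{A(t)}}$. Applying \eqref{eq:hyp} to $|v|$ we obtain \eqref{eq:Adot}. Applying it to both $v$ and $|v|$, and integrating in time, we obtain
\[
\|A(t)v\|_2\leqslant(\kappa(t)-1)\min\big\{\|v\|_{H^1},\|v\|_{H^1_{A(t)}}\big\}.
\]
By the triangle inequality the two norms in braces differ by at most $\|A(t)v\|_2$, and \eqref{eq:equiv} follows.
\end{proof}

\subsection{The right-hand side of the equation}

For $t\geqslant0$ and $v,\varphi\in H^1$, let
\begin{equation}\label{eq:F}
\langle F(t,v),\varphi\rangle:=\langle\nabla_{A(t)}v,\nabla_{A(t)}\varphi\rangle+\int_{\R^3}\mathcal N(v)\,\overline\varphi\,\ud x .
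\end{equation}
Taking $\varphi\in C^\infty_c$, we see that $F(t,v)$ is the distribution $-(\nabla-\ii A(t))^2v+\mathcal N(v)$. If $\diver A(t)=0$, it equals $-\Delta v+2\ii A(t)\cdot\nabla v+|A(t)|^2v+\mathcal N(v)$, which is the expression used in \cite{AMS}. Thus the equation to be solved is $\ii\,\partial_tu=F(t,u)$.

\begin{lemma}\label{le:F}
Let $t\geqslant0$.
\begin{itemize}
\item[(i)] For every $v\in H^1$ one has $F(t,v)\in H^{-1}$, the number $\langle F(t,v),v\rangle$ is real, and
\begin{gather}
\|F(t,v)\|_{H^{-1}}\leqslant\kappa(t)^2\|v\|_{H^1}+C\|v\|_{H^1}^\gamma+C\|v\|_{H^1}^3,\label{eq:Fbound}\\
0\leqslant2\,\mathcal E(t,v)\leqslant\langle F(t,v),v\rangle.\label{eq:Ebound}
\end{gather}
\item[(ii)] If $v_n\rightharpoonup v$ weakly in $H^1$, then $\langle F(t,v_n),\varphi\rangle\to\langle F(t,v),\varphi\rangle$ for every $\varphi\in C_c^\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
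The Hartree term in \eqref{eq:F} is $\lambda_2Q(|v|^2,v\overline\varphi)$, where
\[
Q(g,h):=\iint|x-y|^{-\alpha}g(y)h(x)\,\ud y\,\ud x .
\]
For $R>0$ the number $C_R:=\int_{|x|\leqslant R}|x|^{-\alpha}\,\ud x$ is finite, as $\alpha<3$. We split the double integral at $|x-y|=R$ and use Young's inequality on the inner part. For $g,h\in L^1\cap L^2$ this shows that the integral converges absolutely and that
\begin{equation}\label{eq:Q}
|Q(g,h)|\leqslant C_R\|g\|_{L^2(S_R)}\|h\|_2+R^{-\alpha}\|g\|_1\|h\|_1,
\end{equation}
where $S_R$ is the set of points at distance at most $R$ from the support of $h$.

(i) We estimate the three terms of \eqref{eq:F} by \eqref{eq:equiv}, by H\"older's inequality, and by \eqref{eq:Q} with $R=1$, respectively:
\begin{align*}
|\langle F(t,v),\varphi\rangle|\leqslant{}&\kappa(t)^2\|v\|_{H^1}\|\varphi\|_{H^1}+\lambda_1\|v\|_{\gamma+1}^\gamma\|\varphi\|_{\gamma+1}\\
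&+C\big(\|v\|_4^3\|\varphi\|_4+\|v\|_2^3\|\varphi\|_2\big).
\end{align*}
All the Lebesgue exponents lie in $[2,6]$, so Sobolev's embedding gives \eqref{eq:Fbound}. For $\varphi=v$ the three terms of \eqref{eq:F} are non-negative, and $2\mathcal E(t,v)$ is their sum with weights $1$, $\frac2{\gamma+1}$, $\frac12$. This proves \eqref{eq:Ebound}.

(ii) The first term of \eqref{eq:F} is a bounded linear functional of $v\in H^1$, so it converges. For the other two we use that $(v_n)_n$ is bounded in $H^1$ and that, by Rellich's theorem, $v_n\to v$ in $L^\gamma_\loc$ and in $L^4_\loc$. The elementary bound
\begin{equation}\label{eq:power}
\big||z|^{\gamma-1}z-|w|^{\gamma-1}w\big|\leqslant\gamma\,(|z|+|w|)^{\gamma-1}|z-w|,\qquad z,w\in\mathbb C,
\end{equation}
and H\"older's inequality give $|v_n|^{\gamma-1}v_n\to|v|^{\gamma-1}v$ in $L^1_\loc$. Hence the power term converges. For the Hartree term we write
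\[
Q(|v_n|^2,v_n\overline\varphi)-Q(|v|^2,v\overline\varphi)=Q\big(|v_n|^2,(v_n-v)\overline\varphi\big)+Q\big(|v_n|^2-|v|^2,v\overline\varphi\big)
\]
and apply \eqref{eq:Q}. The first summand tends to zero, because $(|v_n|^2)_n$ is bounded in $L^1\cap L^2$ and $(v_n-v)\overline\varphi\to0$ in $L^1\cap L^2$. In the second summand the set $S_R$ is bounded, so $|v_n|^2-|v|^2\to0$ in $L^2(S_R)$, and
\[
\limsup_{n\to\infty}\big|Q\big(|v_n|^2-|v|^2,v\overline\varphi\big)\big|\leqslant R^{-\alpha}\Big(\sup_n\|v_n\|_2^2+\|v\|_2^2\Big)\|v\overline\varphi\|_1 .
\]
Since $\alpha>0$, we conclude by letting $R\to\infty$.
\end{proof}

\section{Local existence for the truncated equation}\label{sec:truncated}

In this Section we define the approximate solutions. Take a countable subset of $C_c^\infty$ that is dense in $H^1$, and apply to it the Gram--Schmidt procedure in $L^2$, discarding linearly dependent elements. This yields an $L^2$-orthonormal sequence $(e_k)_k$ in $C_c^\infty$ whose span is dense in $H^1$, hence also in $L^2$. Let $V_n$ be the complex span of $e_1,\dots,e_n$, and let $f_n$ be the $H^1$-orthogonal projection of $f$ onto $V_n$. Then
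\begin{equation}\label{eq:data}
\|f_n\|_{H^1}\leqslant\|f\|_{H^1},\qquad f_n\to f\quad\text{in }H^1 .
\end{equation}
The truncated problem asks for $u_n(t)\in V_n$ such that
\begin{equation}\label{eq:gal}
\ii\,\langle\partial_tu_n,\varphi\rangle=\langle F(t,u_n),\varphi\rangle\quad\text{for all }\varphi\in V_n,\qquad u_n(0)=f_n .
\end{equation}

\begin{lemma}\label{le:ode}
Problem \eqref{eq:gal} has a maximal solution $u_n\in C^1([0,T_n),V_n)$, with $T_n\in(0,\infty]$. If $\|u_n(t)\|_2$ is bounded on $[0,T_n)$, then $T_n=\infty$.
\end{lemma}

\begin{proof}
Write $u_n=\sum_{k\leqslant n}c_ke_k$, so that $\|u_n\|_2$ is the Euclidean norm of $c\in\mathbb C^n$. Then \eqref{eq:gal} is the system
\[
\ii\,c_k'=\Big\langle F\Big(t,\sum_{l\leqslant n}c_le_l\Big),e_k\Big\rangle,\qquad k=1,\dots,n .
\]
The magnetic term is linear in $c$, with coefficients that are continuous in $t$ by \eqref{eq:AC}. The other two terms do not depend on $t$. The power term is locally Lipschitz in $c$ by \eqref{eq:power}, and the Hartree term is a cubic polynomial in $c$ and $\overline c$. The claim is therefore the Cauchy--Lipschitz theorem, together with its continuation criterion.
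\end{proof}

\section{Mass and energy estimates}\label{sec:energy}

We now test \eqref{eq:gal} against $u_n$ and against $\partial_tu_n$. The first choice shows that $u_n$ is global, and the second gives a bound that is uniform in $n$.

\begin{proposition}\label{pr:bounds}
One has $T_n=\infty$ for all $n$. For each $T>0$ there is a constant $K_T$, independent of $n$, such that
\begin{equation}\label{eq:uniform}
\|u_n(t)\|_{H^1}+\|F(t,u_n(t))\|_{H^{-1}}\leqslant K_T,\qquad t\in[0,T].
\end{equation}
\end{proposition}

\begin{proof}
For $\varphi=u_n(t)$ the right-hand side of \eqref{eq:gal} is real. Hence
\[
\frac{\ud}{\ud t}\|u_n\|_2^2=2\re\langle\partial_tu_n,u_n\rangle=0,
\]
and $T_n=\infty$ by Lemma \ref{le:ode}.

We turn to the energy. By \eqref{eq:AC}, the finite sum $\nabla_{A(t)}u_n(t)=\sum_kc_k(t)\nabla_{A(t)}e_k$ is locally absolutely continuous in $L^2$, with derivative $\nabla_{A(t)}\partial_tu_n-\ii\dot A(t)u_n$. The two non-linear terms of $\mathcal E(t,u_n(t))$ are of class $C^1$ and can be differentiated under the integral sign. Indeed, $u_n$ and $\partial_tu_n$ are continuous in $(t,x)$ and vanish for $x$ outside a fixed compact set, and the kernel $|x|^{-\alpha}$ is locally integrable. Thus $t\mapsto\mathcal E(t,u_n(t))$ is locally absolutely continuous. As the kernel is even, we find for a.e.~$t$
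\[
\frac{\ud}{\ud t}\,\mathcal E(t,u_n)=\re\langle F(t,u_n),\partial_tu_n\rangle+\im\langle\dot A(t)u_n,\nabla_{A(t)}u_n\rangle .
\]
By \eqref{eq:gal} with $\varphi=\partial_tu_n(t)\in V_n$, the first term on the right equals $\re(\ii\|\partial_tu_n\|_2^2)=0$.

Now set $Y_n(t):=\|u_n(t)\|_2^2+2\mathcal E(t,u_n(t))$. Since $\lambda_1,\lambda_2\geqslant0$, we have $\|u_n(t)\|^2_{H^1_{A(t)}}\leqslant Y_n(t)$. The two identities above and \eqref{eq:Adot} give
\[
Y_n'(t)\leqslant2\|\dot A(t)u_n\|_2\|\nabla_{A(t)}u_n\|_2\leqslant2m(t)Y_n(t)\qquad\text{for a.e. }t .
\]
By \eqref{eq:equiv} and Gr\"onwall's lemma,
\[
\|u_n(t)\|_{H^1}^2\leqslant\kappa(t)^2\,Y_n(t)\leqslant\kappa(t)^2\,e^{2\int_0^tm(s)\,\ud s}\,Y_n(0).
\]
Finally, $\sup_nY_n(0)<\infty$ by \eqref{eq:data} and Lemma \ref{le:F}(i). This bounds the first term in \eqref{eq:uniform}, and \eqref{eq:Fbound} then bounds the second.
\end{proof}

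\section{Removing the truncation}\label{sec:limit}

It remains to let $n\to\infty$. We select one subsequence that converges weakly at every time, and then pass to the limit in the integrated equation.

\begin{proof}[Proof of Theorem \ref{th:main}]
For $n\geqslant k$ and $t\geqslant0$, integrating \eqref{eq:gal} gives
\begin{equation}\label{eq:integrated}
\langle u_n(t),e_k\rangle=\langle f_n,e_k\rangle-\ii\int_0^t\langle F(s,u_n(s)),e_k\rangle\,\ud s .
\end{equation}
On $[0,T]$ the integrand is continuous, and by \eqref{eq:uniform} it is bounded by $K_T\|e_k\|_{H^1}$. So for each $k$ the scalar functions $t\mapsto\langle u_n(t),e_k\rangle$, $n\geqslant k$, are uniformly bounded and uniformly Lipschitz on $[0,T]$. By the Arzel\`a--Ascoli theorem and a diagonal extraction over $k,T\in\mathbb N$, we may pass to a subsequence along which $\langle u_n(t),e_k\rangle$ converges for every $k$ and every $t\geqslant0$.

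Fix $t\geqslant0$. The sequence $(u_n(t))_n$ is bounded in $H^1$, and all its weak limit points have the same coefficients in the orthonormal basis $(e_k)_k$ of $L^2$. It therefore converges weakly:
\begin{equation}\label{eq:weak}
u_n(t)\rightharpoonup u(t)\ \text{ in }H^1\text{ for every }t\geqslant0,\qquad\sup_{t\in[0,T]}\|u(t)\|_{H^1}\leqslant K_T .
\end{equation}
By Lemma \ref{le:F}(i), both $\|F(t,u(t))\|_{H^{-1}}$ and $\mathcal E(t,u(t))$ are bounded on $[0,T]$, which proves the assertion on the energy. By Lemma \ref{le:F}(ii),
\begin{equation}\label{eq:Fconv}
\langle F(t,u_n(t)),e_k\rangle\to\langle F(t,u(t)),e_k\rangle\qquad\text{for every $k$ and every $t\geqslant0$}.
\end{equation}
Pointwise limits of continuous functions are measurable, and the span of the $e_k$ is dense in $H^1$. Hence \eqref{eq:weak} and \eqref{eq:Fconv} show that $u$ and $F(\cdot,u(\cdot))$ are weakly measurable in $H^1$ and $H^{-1}$, respectively. By Pettis' theorem,
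\[
u\in L^\infty_\loc([0,\infty),H^1),\qquad F(\cdot,u(\cdot))\in L^\infty_\loc([0,\infty),H^{-1}).
\]

We now let $n\to\infty$ in \eqref{eq:integrated}, using \eqref{eq:data}, \eqref{eq:weak}, \eqref{eq:Fconv}, and dominated convergence. The resulting identity holds for all $k$, so by density
\[
u(t)=f-\ii\int_0^tF(s,u(s))\,\ud s\qquad\text{in }H^{-1},\text{ for every }t\geqslant0 .
\]
Consequently $u\in W^{1,\infty}_\loc([0,\infty),H^{-1})$, $u(0)=f$, and $\ii\,\partial_tu=F(t,u)$ in $H^{-1}$ for a.e.~$t\geqslant0$.
\end{proof}

\end{document}
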